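\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\Ext}{\bigwedge\nolimits}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\RR}{\mathfrak{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}

\newtheorem{maintheorem}{Theorem}
\renewcommand*{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\title{K\"ahler manifolds with $n$-positive curvature operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

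\begin{abstract}
We prove Wink's conjecture that a compact K\"ahler manifold of complex dimension $n$ with $n$-positive K\"ahler curvature operator has the rational cohomology ring of $\CP^n$. For $n\geq 10$ it suffices that the operator be $\frac{6n-4}{5}$-positive.

We also show that $(2n-2)$-positivity forces $b_2=1$. This constant is optimal.
\end{abstract}

\maketitle

\section*{Introduction}

Positive curvature leaves little room for cohomology on a compact K\"ahler manifold. Bochner \cite{Boc46} showed that there are no holomorphic $p$-forms if the sum of the lowest $p$ eigenvalues of the Ricci tensor is positive, and Bishop--Goldberg \cite{BG65} obtained $b_2=1$ from positive bisectional curvature. By the work of Mori \cite{Mor79}, Siu--Yau \cite{SY80}, Chen \cite{Che07} and Gu--Zhang \cite{GZ10}, positive orthogonal bisectional curvature characterizes $\CP^n$ up to biholomorphism.

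This paper concerns the \emph{K\"ahler curvature operator} $\RR\colon\mathfrak{u}(n)\to\mathfrak{u}(n)$, with eigenvalues $\lambda_1\leq\ldots\leq\lambda_{n^2}$. It is called \emph{$k$-positive} if
\[
\lambda_1+\ldots+\lambda_{\lfloor k\rfloor}+(k-\lfloor k\rfloor)\lambda_{\lfloor k\rfloor+1}>0,
\]
and \emph{$k$-nonnegative} if the weak inequality holds. These conditions become weaker as $k$ grows.

Petersen--Wink \cite{PW21} proved that $(3-\frac2n)$-positivity implies that the manifold has the rational cohomology ring of $\CP^n$. Wink \cite{Win26b} raised the constant to $3$ for $n=3,4$, to $\frac{17}{5}$ for $n=5$ and to $4-\frac{2}{n-1}$ for $n\geq6$, with a further gain of some $\varepsilon_n>0$ if $n\geq 4$. Li--Ricci--Wink \cite{LRW26} found the optimal condition for holomorphic forms and improved the one for $(n-1,1)$-forms. For K\"ahler--Einstein metrics, Broder--Nienhaus--Petersen--Stanfield--Wink \cite{BNPSW} showed that $(\frac n2+1)$-positivity on $\mathfrak{su}(n)$ suffices. Analogous results for the Calabi curvature operator appear in \cite{BNPSW,WY25}.

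Our first theorem proves \cite[Conjecture B]{Win26b}, which was known for $n\leq3$.

\begin{maintheorem}\label{ThmA}
Let $(M,g)$ be a compact connected K\"ahler manifold of complex dimension $n$. If
\[
\lambda_1+\ldots+\lambda_n>0,
\]
then $M$ has the rational cohomology ring of $\CP^n$.
\end{maintheorem}

Behind Theorem \ref{ThmA} is a result for the individual Hodge numbers. Throughout, let $1\leq q\leq p$ and put
\[
m=p+q,\qquad d=p-q.
\]
For $7\leq m\leq n$ define
\[
K^{p,q}=\frac{m(2n+1-m)}{m+1}=n+\frac{m-1}{m+1}(n-m).
\]
In low degrees set $K^{p,q}=\frac32(n-2)$ if $m=6$, and
\begin{gather*}
K^{2,1}=\tfrac25(3n-2),\qquad K^{2,2}=\tfrac43(n-1),\qquad K^{3,1}=\tfrac1{10}(13n-15),\\
K^{3,2}=\tfrac5{17}(5n-8),\qquad K^{4,1}=\tfrac5{17}(5n-9).
\end{gather*}

\begin{maintheorem}\label{ThmB}
Let $(M,g)$ be a compact K\"ahler manifold of complex dimension $n$ and let $3\leq p+q\leq n$. If $\RR$ is $K^{p,q}$-positive, then every primitive harmonic $(p,q)$-form vanishes, that is, $h^{p,q}=h^{p-1,q-1}$.
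\end{maintheorem}

The corresponding constant in \cite{PW21} is $n+1-\frac{p^2+q^2}{p+q}$. In bidegree $(n-1,1)$ the results of \cite{Win26b,LRW26} are stronger than Theorem \ref{ThmB}.

Both theorems have rigidity versions.

\begin{maintheorem}\label{ThmC}
Let $(M,g)$ be a compact K\"ahler manifold of complex dimension $n$. If $\RR$ is $n$-nonnegative, then all harmonic forms are parallel.

If $3\leq p+q\leq n$ and $\RR$ is $K^{p,q}$-nonnegative, then all primitive harmonic $(p,q)$-forms are parallel.
\end{maintheorem}

The number $n$ in Wink's conjecture is what the Bochner formula gives for $(1,1)$-forms. We get past it by replacing harmonic $(1,1)$-forms with solutions of a fully nonlinear equation.

\begin{maintheorem}\label{ThmD}
Let $(M,g)$ be a compact connected K\"ahler manifold of complex dimension $n\geq2$. If $\RR$ is $(2n-2)$-positive, then $b_2(M)=1$.
\end{maintheorem}

The product $\CP^1\times\CP^{n-1}$ shows that $2n-2$ cannot be increased, see Example \ref{Product}. With Theorem \ref{ThmD} we can go beyond the conjecture.

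\begin{maintheorem}\label{ThmE}
Let $(M,g)$ be a compact connected K\"ahler manifold of complex dimension $n\geq10$. If $\RR$ is $\frac{6n-4}{5}$-positive, then $M$ has the rational cohomology ring of $\CP^n$.
\end{maintheorem}

Thus for $n\geq10$ the best constant lies between $\frac{6n-4}{5}$ and $2n-2$. We do not determine it, and we do not prove the finer \cite[Conjecture A]{Win26b} on individual bidegrees. \vspace{2mm}

As in \cite{PW21}, we write the curvature term of the Lichnerowicz Laplacian as a sum $\sum\lambda_\alpha W_\alpha$ with nonnegative weights and compare the largest weight with the total weight. Following Wink \cite{Win26a,Win26b}, we use the Bianchi identity to redistribute the weights. The difficulty is to keep them nonnegative.

To achieve this, we evaluate an eigenform $\varphi$ of the curvature term on a pair $u,v$ of decomposable multivectors. The pair maximizes $|\varphi(u,v)|$ subject to a penalty on the angles between $u$ and $v$. The second variation at the maximum then bounds the weights from both sides. The comass was used for holomorphic forms by Ni \cite{Ni21}, and eigenvectors are tested against states of maximal overlap in many-body theory, see e.g.\ \cite{FP26}. The new ingredient here is the penalty. \vspace{2mm}

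Section \ref{SecPrelim} collects the linear algebra. Section \ref{SecComass} introduces the weighted comass and computes its second variation, and Section \ref{SecEstimate} estimates the resulting weights. Theorems \ref{ThmA}--\ref{ThmC} are proved in Section \ref{SecProofs} and Theorems \ref{ThmD} and \ref{ThmE} in Section \ref{SecB2}.

\section{Preliminaries}\label{SecPrelim}

\subsection{Weights and the Bianchi identity}

Let $V=\mathbb{C}^n$. We identify $\mathfrak{u}(n)$ with the Hermitian endomorphisms $A$ of $V$ via $A\mapsto\sqrt{-1}A$, so that $|A|^2=\tr A^2$. Let $\{A_\alpha\}$ be an orthonormal eigenbasis of an algebraic K\"ahler curvature operator $\RR$. For a quadratic form $W$ in $A$ set
\[
\RR(W)=\sum_\alpha\lambda_\alpha W(A_\alpha),\qquad \tr W=\sum_\alpha W(A_\alpha).
\]
We write $W\leq\Lambda$ if $W(A)\leq\Lambda|A|^2$ for all $A$. The following is the weight principle of \cite[Lemma 1.8]{PW21}.

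\begin{lemma}\label{Weights}
Let $\Lambda>0$ and suppose that $0\leq W\leq\Lambda$ and $\tr W\geq k\Lambda$. If $\RR$ is $k$-positive, then $\RR(W)>0$. If $\RR$ is $k$-nonnegative, then $\RR(W)\geq0$.
\end{lemma}

\begin{proof}
Among all weights in $[0,\Lambda]$ with sum $\tr W$, the weighted sum of the $\lambda_\alpha$ is least when the lowest eigenvalues carry weight $\Lambda$. It is then $\Lambda$ times the sum that defines $k'$-positivity for $k'=\tr W/\Lambda\geq k$.
\end{proof}

Write $W\sim W'$ if $\RR(W)=\RR(W')$ for every algebraic K\"ahler curvature operator. The curvature tensor has components $\sum_\alpha\lambda_\alpha(A_\alpha)_{ij}(A_\alpha)_{kl}$, so the Bianchi identity reads
\begin{equation}\label{Bianchi}
A_{ij}A_{kl}\sim A_{il}A_{kj},\qquad\text{equivalently}\qquad \tr(XA)\tr(YA)\sim\tr(XAYA)
\end{equation}
for all endomorphisms $X,Y$. In other words, $\sum\lambda_\alpha A_\alpha\otimes A_\alpha$ annihilates $\Ext^2V$. If endomorphisms act on $\Ext^pV$ as derivations, it follows that
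\begin{equation}\label{OneSlot}
\sum_\alpha\lambda_\alpha A_\alpha(A_\alpha u)=\sum_\alpha\lambda_\alpha(A_\alpha^2)u\qquad\text{for }u\in\Ext^pV.
\end{equation}

The Ricci tensor is $\sum\lambda_\alpha A_\alpha^2$. Lemma \ref{Weights}, applied to $W=\tr(PA^2)$ with $P$ an orthogonal projection of rank $j$, shows that it is $j$-positive if $\RR$ is $jn$-positive. The same holds for nonnegativity.

\subsection{The curvature term}

We regard a $(p,q)$-form as a function $\varphi(u,v)$ that is linear in $u\in\Ext^pV$ and conjugate linear in $v\in\Ext^qV$. By \cite[Proposition 1.6]{PW21}, the curvature term of the Lichnerowicz Laplacian is the self-adjoint operator $\Ric=-\sum\lambda_\alpha\Xi_\alpha^2$, where $\Xi_\alpha$ is the action of $\sqrt{-1}A_\alpha$ on forms. It preserves primitive forms, and
\begin{equation}\label{RicFormula}
\Ric(\varphi)(u,v)=\sum_\alpha\lambda_\alpha\Big(\varphi(A_\alpha(A_\alpha u),v)-2\varphi(A_\alpha u,A_\alpha v)+\varphi(u,A_\alpha(A_\alpha v))\Big).
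\end{equation}

\begin{definition}
A real quadratic form $W$ is a \emph{weight for} $\varphi$ if there are $u,v$ with $\varphi(u,v)=1$ such that $\re\Ric(\varphi)(u,v)=\RR(W)$ for every algebraic K\"ahler curvature operator $\RR$.
\end{definition}

\begin{lemma}\label{Trace}
If $W$ is a weight for a primitive $(p,q)$-form, then
\[
\tr W=m(n+1)-2pq-W(\id).
\]
\end{lemma}

\begin{proof}
The operator $\RR(A)=A+\tr(A)\id$ of $\CP^n$ satisfies $\RR(W)=\tr W+W(\id)$. By \cite[Proposition 3.2]{PW21}, its curvature term acts on primitive $(p,q)$-forms as the scalar $2pq+m(n+1-m)+d^2=m(n+1)-2pq$.
\end{proof}

\subsection{Pairs of subspaces}\label{Pairs}

Let $u\in\Ext^pV$ and $v\in\Ext^qV$ be nonzero and decomposable, and let $P_u,P_v$ be the orthogonal projections onto the corresponding subspaces. Set
\[
\chi=P_u-P_v,\qquad\nu=P_u+P_v-\id.
\]
Since $\nu\pm\chi$ are involutions, $\chi\nu=-\nu\chi$ and $\chi^2+\nu^2=\id$. Hence $\nu$ preserves $\ker\chi$, vanishes on the $\pm1$-eigenspaces of $\chi$, and interchanges the $\pm s$-eigenspaces for $0<s<1$. Moreover, $\tr\chi=d$, and $\chi$ has at most $q$ negative eigenvalues.

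This gives the familiar normal form, cf.\ \cite{Hal69}. There are a unitary basis $Z_1,\ldots,Z_n$, an involution $a\mapsto a'$ of the indices and real numbers $s_a$ and $c_a=c_{a'}$ with
\[
\chi Z_a=s_aZ_a,\qquad\nu Z_a=c_aZ_{a'},\qquad s_a^2+c_a^2=1.
\]
The indices are of three kinds:
\begin{itemize}
\item $r\leq q$ \emph{pairs} $i\neq i'$, where $i=1,\ldots,r$, with $s_{i'}=-s_i$ and $1\geq s_1\geq\ldots\geq s_r>0$;
\item a set $I$ of $d$ indices with $a'=a$ and $s_a=1$;
\item indices with $a'=a$ and $s_a=0$.
\end{itemize}
In particular, $s_{a'}=-s_a$ whenever $c_a\neq0$. For a symmetric real function $K(s,t)$ define the real quadratic forms
\[
\cA[K]=\sum_{a,b}K(s_a,s_b)|A_{ab}|^2,\qquad \cB[K]=\sum_{a,b}K(s_a,s_b)\,c_ac_b\,A_{ab}\overline{A_{a'b'}}.
\]
For example, $\tr(\chi A\chi A)=\cA[st]$ and $\tr(\nu A\nu A)=\cB[1]$.

\section{A weighted comass for $(p,q)$-forms}\label{SecComass}

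Fix $\frac25\leq\theta<1$ and put $\kappa=1-\theta$. For $s\in\mathbb{R}$ define
\[
D_s=\theta+\kappa|s|,\qquad\xi_s=\frac{s}{D_s},\qquad\psi_s=\psi(s)=\frac{\kappa\xi_s}{1+|s|}.
\]
The functions $\xi$ and $\psi$ are odd and of class $C^1$, and
\begin{equation}\label{XiPsi}
\xi_s=s+(1-s^2)\psi_s,\qquad\frac1{D_s}=\frac{1-\kappa|\xi_s|}{\theta}.
\end{equation}
Let $h(s,t)=\frac{2|st|}{|s|+|t|}$ if $st>0$ and $h(s,t)=0$ otherwise. Direct computation gives
\begin{equation}\label{Kernels}
G(s,t):=\frac{\xi_s+\xi_t}{s+t}=\frac{\theta+\kappa h}{D_sD_t},\qquad
\Psi(s,t):=\frac{\psi_s+\psi_t}{s+t}=\frac{\kappa(\theta+h+\kappa st)}{(1+|s|)(1+|t|)D_sD_t},
\end{equation}
where both quotients are extended continuously to $s+t=0$. The kernel $h$ is positive semidefinite, because $h(s,t)=2|st|\int_0^\infty e^{-\tau|s|}e^{-\tau|t|}\,d\tau$ for $st>0$.

Let $\Phi(s)=\frac12\int_0^s\psi$. For nonzero decomposable $u,v$ set
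\[
N(u,v)=\log|u|+\log|v|+\tr\Phi(P_u-P_v).
\]
Let $\varphi\neq0$ be a $(p,q)$-form. The function $|\varphi(u,v)|e^{-N(u,v)}$ descends to a product of Grassmannians and so attains a positive maximum. For the rest of this section and the next, fix a maximizing pair with $\varphi(u,v)=1$ and a basis as in Section \ref{Pairs}. We abbreviate $\xi_a=\xi_{s_a}$, $h_{ab}=h(s_a,s_b)$, and so on.

For Hermitian $A$ and $z=x+\sqrt{-1}y$ consider the variation $(e^{zA}u,e^{\bar zA}v)$. Subscripts $x,y$ denote derivatives along this variation at $z=0$.

\begin{lemma}\label{Derivatives}
With $\zeta=(\id-\chi\psi(\chi))\nu$ we have
\begin{align*}
N_x&=\tr((\id+\zeta)A), & N_{xx}&=\cA[1-stG]-\cB[1-s\psi_s-t\psi_t+st\Psi],\\
N_y&=-\sqrt{-1}\tr(\psi(\chi)\nu A), & N_{xx}+N_{yy}&=\cA[(1-st)G]-\cB[G].
\end{align*}
\end{lemma}

\begin{proof}
In the $x$-direction, the involution $J=2P_u-\id$ evolves by $\partial_xJ=A-JAJ$, and $\partial_x\log|u|=\frac12\tr((\id+J)A)$. The same holds for $v$. In the $y$-direction, $u$ and $v$ move by opposite unitary flows. Thus $\log|u|+\log|v|$ does not depend on $y$, and its first two $x$-derivatives are
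\[
\tr((\id+\nu)A)\qquad\text{and}\qquad\cA[1-st]-\cB[1].
\]
Furthermore,
\begin{gather*}
\chi_x=-\nu A\chi-\chi A\nu,\qquad\chi_y=\sqrt{-1}[A,\nu],\qquad\chi_{yy}=-[A,[A,\chi]],\\
\chi_{xx}=2(\chi A\nu A\nu+\nu A\chi A\nu+\nu A\nu A\chi+\chi A\chi A\chi)-A^2\chi-\chi A^2.
\end{gather*}
Along any curve, $\tr\Phi(\chi)$ has derivative $\frac12\tr(\psi(\chi)\dot\chi)$. As $\psi(\chi)$ anticommutes with $\nu$, this gives $N_x$ and $N_y$.

By the Daleckii--Krein formula \cite[Theorem V.3.3]{Bha97}, the second derivative of $\tr\Phi(\chi)$ is $\frac12\tr(\psi(\chi)\ddot\chi)+\frac12S(\dot\chi)$, where
\[
S(X)=\sum_{a,b}\frac{\psi_a-\psi_b}{s_a-s_b}|X_{ab}|^2=\sum_{a,b}\Psi(-s_a,s_b)|X_{ab}|^2.
\]
We have $(\chi_x)_{ab}=-c_as_bA_{a'b}-s_ac_bA_{ab'}$ and $(\chi_y)_{ab}=\sqrt{-1}(c_bA_{ab'}-c_aA_{a'b})$. Expanding, and replacing $a$ by $a'$ or $b$ by $b'$ where needed, we find
\begin{align*}
S(\chi_x)&=\cA[(s^2+t^2-2s^2t^2)\Psi]-2\cB[st\Psi],\\
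S(\chi_y)&=\cA[(2-s^2-t^2)\Psi]-2\cB[\Psi],\\
\tr(\psi(\chi)\chi_{xx})&=\cA[(2s^2t-s-t)\psi_s+(2st^2-s-t)\psi_t]+2\cB[s\psi_s+t\psi_t],\\
\tr(\psi(\chi)\chi_{yy})&=-\cA[(s-t)(\psi_s-\psi_t)].
\end{align*}
By \eqref{XiPsi},
\[
G-1=\frac{(1-s^2)\psi_s+(1-t^2)\psi_t}{s+t}=(1+st)\Psi-s\psi_s-t\psi_t.
\]
Collecting the coefficients of $\psi_s$ and $\psi_t$ now yields the formula for $N_{xx}$ and $N_{yy}=\cA[G-1]-\cB[\Psi]$. Their sum is as stated.
\end{proof}

\begin{proposition}\label{BasicWeight}
There is a quadratic form $H$ with $H(\id)=0$ and
\begin{equation}\label{HBound}
0\leq H\leq\cA[(1-st)G]-\cB[G]
\end{equation}
such that, with $w_a=\psi_ac_aA_{aa'}$,
\[
W_0=H+\theta\Big(\sum_a\xi_aA_{aa}\Big)^2+\kappa\sum_{a,b}h_{ab}\xi_a\xi_b|A_{ab}|^2+\frac1\kappa\sum_{a,b}(1+h_{ab})w_a\overline{w_b}
\]
is a weight for $\varphi$. Each of the four terms is nonnegative.
\end{proposition}

\begin{proof}
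The function $f(z)=\varphi(e^{zA}u,e^{\bar zA}v)$ is holomorphic and $f(0)=1$. Its derivative $\ell(A)=f'(0)=\varphi(Au,v)+\varphi(u,Av)$ is linear in $A$, and
\[
f''(0)=\varphi(A(Au),v)+2\varphi(Au,Av)+\varphi(u,A(Av)).
\]
By \eqref{OneSlot} and \eqref{RicFormula}, $W=\re(2\ell(A^2)-f''(0))$ is a weight for $\varphi$.

The function $T=N-\log|f|$ has a minimum at $z=0$. Therefore $\ell=N_x-\sqrt{-1}N_y$ and $T_{xx},T_{yy}\geq0$. Put $H=T_{xx}$. Since $\log|f|$ is harmonic near $0$, we get $H\leq T_{xx}+T_{yy}=N_{xx}+N_{yy}$, which is \eqref{HBound}. For $A=\id$ the function $T$ is constant, so $H(\id)=0$.

From $\re f''(0)=(\log|f|)_{xx}+\re\ell^2$ we obtain
\[
W=H+2N_x(A^2)-N_x^2+N_y^2-N_{xx}.
\]
The Bianchi identity \eqref{Bianchi} and Lemma \ref{Derivatives} give
\begin{align*}
2N_x(A^2)-N_x^2&\sim\tr A^2-\tr(\zeta A\zeta A)=\cA[1]-\cB[(1-s\psi_s)(1-t\psi_t)],\\
N_y^2&\sim\tr(\psi(\chi)\nu A\nu\psi(\chi)A)=\cB[\psi_s\psi_t].
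\end{align*}
Together with \eqref{Kernels} this shows
\begin{align*}
W&\sim H+\cA[stG]+\cB[(1-st)\psi_s\psi_t+st\Psi]\\
&=H+\theta\cA[\xi_s\xi_t]+\kappa\cA[h\xi_s\xi_t]+\tfrac1\kappa\cB[(1+h)\psi_s\psi_t].
\end{align*}
Now use $|A_{ab}|^2\sim A_{aa}A_{bb}$ in the second term and $A_{ab}\overline{A_{a'b'}}\sim A_{aa'}\overline{A_{bb'}}$ in the last term. The result is $W_0$.

The third term of $W_0$ is nonnegative because $h_{ab}=0$ unless $\xi_a\xi_b>0$. The fourth is nonnegative because $1+h$ is a positive semidefinite kernel.
\end{proof}

\section{Estimating the weights}\label{SecEstimate}

From now on $\varphi$ is primitive. We first reduce the upper bound for the weight to an inequality for diagonal matrices. Set
\[
e_a=\kappa|s_a|\xi_a^2=\frac{\kappa\theta|\xi_a|^3}{1-\kappa|\xi_a|}.
\]
Then $|\xi_a|\leq1$ and $e_a\leq\kappa|\xi_a|$, and \eqref{XiPsi} implies
\begin{equation}\label{SiteIdentity}
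\frac{c_a^2}{D_a}+e_a=\frac{1-\kappa|\xi_a|}{\theta}-\theta\xi_a^2.
\end{equation}

\begin{definition}
A quadratic form $E(x)=\sum E_{ab}x_ax_b$ on $\mathbb{R}^n$ is \emph{admissible} if $E\geq0$, $E_{aa}=e_a$, and $0\leq-E_{ab}\leq2\kappa\min\{|\xi_a|,|\xi_b|\}$ for $a\neq b$. In this case we set
\[
\cC_E(x)=\theta\Big(\sum_a\xi_ax_a\Big)^2+E(x)+\sum_{i=1}^r\frac{c_i^2}{D_i}(x_i-x_{i'})^2.
\]
\end{definition}

\begin{lemma}\label{Reduction}
Let $E$ be admissible and let $\Lambda\geq\max\{\frac2\theta,2+q\kappa\}$. If $\cC_E(x)\leq\Lambda|x|^2$ for all $x$, then $\varphi$ has a weight $W$ with $0\leq W\leq\Lambda$ and
\[
\tr W=m(n+1)-2pq-\theta d^2-E(1,\ldots,1).
\]
\end{lemma}

\begin{proof}
Put $x_a=A_{aa}$ and
\[
W=W_0+\sum_{a\neq b}E_{ab}\left(x_ax_b-|A_{ab}|^2\right).
\]
By \eqref{Bianchi}, $W$ is a weight for $\varphi$. It arises from $W_0$ by replacing the diagonal part $\sum e_ax_a^2$ of the third term with $E(x)$ and adding nonnegative multiples of the $|A_{ab}|^2$. Hence $W\geq0$. Since $\sum\xi_a=d$, and $w_a=0$ whenever $a=a'$, we have $W(\id)=\theta d^2+E(1,\ldots,1)$. Lemma \ref{Trace} gives the trace.

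For the upper bound, replace $H$ by the right hand side of \eqref{HBound}. The resulting form does not couple the following three groups of entries of $A$.

\emph{Diagonal entries.} As $G_{aa}=1/D_a$, these contribute exactly $\cC_E(x)$.

\emph{Entries $A_{ab}$ with $b\neq a,a'$.} If $c_ac_b\neq0$, then $G_{a'b'}=G_{ab}$. Using $2|A_{ab}A_{a'b'}|\leq|A_{ab}|^2+|A_{a'b'}|^2$, we may therefore take the coefficient of $|A_{ab}|^2$ to be
\begin{equation}\label{OffDiagonal}
(1-s_as_b+|c_ac_b|)G_{ab}+\kappa h_{ab}\xi_a\xi_b-E_{ab}\leq2G_{ab}-E_{ab}.
\end{equation}
For $s_as_b\leq0$ this inequality follows from $h_{ab}=0$ and $|s_as_b|+|c_ac_b|\leq1$. For $s_as_b>0$ it follows from $\kappa h_{ab}\xi_a\xi_b\leq s_as_bG_{ab}$.

Let $\xi=\min\{|\xi_a|,|\xi_b|\}$. Since $h_{ab}\leq\max\{|s_a|,|s_b|\}$, we have $G_{ab}\leq(1-\kappa\xi)/\theta$. So the coefficient is at most $\frac2\theta(1-\kappa\xi)+2\kappa\xi\leq\frac2\theta$.

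\emph{Entries $A_{aa'}$ with $a\neq a'$.} The bound \eqref{OffDiagonal} still applies, but the fourth term of $W_0$ must be added. A positive semidefinite matrix of size at most $2q$ is bounded by $2q$ times its diagonal. Hence that term is at most
\[
\frac{2q}{\kappa}\sum_{a\neq a'}(1+|s_a|)|w_a|^2=2q\kappa\sum_{a\neq a'}\xi_a^2(1-|s_a|)|A_{aa'}|^2\leq q\kappa\sum_{a\neq a'}|\xi_a||A_{aa'}|^2.
\]
Here we used $2s(1-s)\leq\frac25+\frac35s\leq D_s$ on $[0,1]$. With $\xi=|\xi_a|$, the coefficient of $|A_{aa'}|^2$ is thus at most
\[
\frac2\theta(1-\kappa\xi)^2+2\kappa\xi+q\kappa\xi\leq\frac2\theta(1-\kappa\xi)+q\kappa\xi=(1-\xi)\frac2\theta+\xi(2+q\kappa)\leq\Lambda.\qedhere
\]
\end{proof}

\begin{proposition}\label{HighDegree}
Let $\varphi\neq0$ be a primitive $(p,q)$-form. In each of the following cases $\varphi$ has a weight $W$ with $0\leq W\leq\Lambda$ and the stated trace:
\begin{enumerate}
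\item[(a)] $m\geq7$, $\Lambda=\frac{m+1}{2}$ and $\tr W\geq\frac12m(2n+1-m)$;
\item[(b)] $m=6$, $\Lambda=4$ and $\tr W\geq6(n-2)$;
\item[(c)] $m\geq9$, $\Lambda=\max\{5,\frac{2m+6}{5}\}$ and $\tr W\geq\frac12(m(2n+2-m)-1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We take $\theta=\frac12$ in (a) and (b), and $\theta=\frac25$ in (c). In all cases $\Lambda\geq\max\{\frac2\theta,2+q\kappa\}$. At most $m$ of the $\xi_a$ are nonzero, so Cauchy--Schwarz and \eqref{SiteIdentity} give
\begin{equation}\label{CS}
\cC_E(x)\leq E(x)+\sum_a\Big(\frac2\theta(1-\kappa|\xi_a|)+(m-2)\theta\xi_a^2-2e_a\Big)x_a^2.
\end{equation}

(a) Let $E=\sum e_ax_a^2$, so that $E(1,\ldots,1)\leq\frac m2$. Write $s=|s_a|$ and $\xi=|\xi_a|$. Then $1-s\leq2(1-\xi)$, and hence $1-s\xi\leq3(1-\xi)\leq(m-2)(1-\xi)$. The coefficient of $x_a^2$ on the right of \eqref{CS} is therefore
\[
4-2\xi+\frac\xi2\big((m-2)\xi-s\xi\big)\leq4-2\xi+\frac{m-3}{2}\xi\leq\frac{m+1}{2}.
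\]
Since $2pq+\frac12d^2=\frac12m^2$, the claim follows from Lemma \ref{Reduction}.

(b), (c) Group the indices in $I$ into pairs as well, leaving one index $a_0$ over if $d$ is odd. Let $E$ be the sum of $e_a(x_a-x_b)^2$ over all old and new pairs $\{a,b\}$, plus $\kappa x_{a_0}^2$ if $d$ is odd. Then $E$ is admissible and $E\leq2\sum e_ax_a^2$. By \eqref{CS} and convexity in $|\xi_a|$,
\[
\cC_E(x)\leq\max\{\tfrac2\theta,\,2+(m-2)\theta\}|x|^2=\Lambda|x|^2.
\]
Finally, $\theta d^2+E(1,\ldots,1)$ is at most $\frac12d^2$ for even $d$ and at most $\frac12(d^2+1)$ for odd $d$. Apply Lemma \ref{Reduction}.
\end{proof}

In low degrees $E$ has to be chosen with more care.

\begin{proposition}\label{LowDegree}
Let $\varphi\neq0$ be a primitive $(p,q)$-form with $3\leq m\leq5$. Then there are $\Lambda>0$ and a weight $W$ for $\varphi$ with $0\leq W\leq\Lambda$ and $\tr W\geq K^{p,q}\Lambda$.
\end{proposition}

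\begin{proof}
We apply Lemma \ref{Reduction} with $\Lambda=\frac2\theta$. Note that $\Lambda\geq2+q\kappa$ because $q\leq2$. Put $y_i=(x_i-x_{i'})/\sqrt2$ and $z_i=(x_i+x_{i'})/\sqrt2$.

\emph{The case $m=3$.} Let $\theta=\frac45$ and write $x_0$ for the coordinate belonging to $I$. If $r=0$, take $E=\kappa x_0^2$, so that $\cC_E=x_0^2$. If $r=1$, drop the index from $s_1,\xi_1,e_1$, put $\beta=\kappa s\xi$ and
\[
E=\kappa x_0^2+e(x_1^2+x_{1'}^2)-2\beta x_0x_1.
\]
Since $e\leq\beta\leq\sqrt{\kappa e}$, the form $E$ is admissible and $E(1,\ldots,1)\leq\kappa$. By \eqref{SiteIdentity},
\[
\cC_E=x_0^2+\sqrt2(2\theta\xi-\beta)x_0y_1-\sqrt2\beta x_0z_1+\Big(\frac52-\frac\xi2-e\Big)y_1^2+ez_1^2.
\]
Thus $\cC_E\leq\frac52|x|^2$ provided
\[
\frac{(2\theta\xi-\beta)^2}{\xi+2e}+\frac{\beta^2}{5-2e}\leq\frac32.
\]
The second summand is at most $\frac1{100}$. With $\xi=\frac{5s}{4+s}$ the first one equals
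\[
\frac{s(8-s)^2}{20+5s+10s^2}=\frac75-\frac{(1-s)^2(28-s)}{20+5s+10s^2}\leq\frac75.
\]
For both values of $r$ we obtain a weight with $\tr W\geq3n-2=K^{2,1}\Lambda$.

\emph{The cases $m=4,5$.} Set
\[
E=(e_1-e_2)(x_1-x_{1'})^2+e_2(x_1-x_2)^2+e_2(x_{1'}-x_{2'})^2+E_I.
\]
Here $E_I=0$ if $d=0$, $E_I=\kappa x_a^2$ if $I=\{a\}$, and $E_I=\frac{\kappa}{d-1}\sum_{a<b\in I}(x_a-x_b)^2$ if $d\geq2$. If $r<2$, we put $e_i=0$ for $i>r$ and omit the missing variables. The form $E$ is admissible and $E(1,\ldots,1)=\kappa\delta_{d1}$. Define $\Lambda_0$, $B$ and $X$ by
\[
\Lambda_0=\Lambda-\kappa\delta_{d1},\qquad\frac2B=\frac1\theta-\frac d{\Lambda_0},\qquad X(\xi)=\frac{2\kappa}{\theta\xi}+2\theta.
\]
We choose $\theta$ as follows. The last column is the trace given by Lemma \ref{Reduction}, and in each row it is at least $K^{p,q}\Lambda$.
\[
\begin{array}{c|c|c|c|c}
(p,q)&\theta&B&X(1)&\tr W\\ \hline
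(2,2)&2/3&4/3&7/3&4n-4\\
(3,1)&13/20&2.251\ldots&2.376\ldots&4n-23/5\\
(3,2)&10/17&1.464\ldots&2.576\ldots&5n-8\\
(4,1)&10/17&2.446\ldots&2.576\ldots&5n-141/17
\end{array}
\]

It remains to prove $\cC_E\leq\Lambda|x|^2$. Let $y_0=d^{-1/2}\sum_{a\in I}x_a$, with $y_0=0$ if $d=0$. The form $\cC_E$ is the orthogonal sum of a form in $y_0,y_1,y_2$ and a form bounded by $2\kappa\leq\Lambda$. Put $t_i=\xi_iy_i$. By \eqref{SiteIdentity}, the required bound for the first summand is
\[
\theta\big(\sqrt d\,y_0+\sqrt2(t_1+t_2)\big)^2\leq\Lambda_0y_0^2+X(\xi_1)t_1^2+X(\xi_2)t_2^2+e_2(y_1+y_2)^2.
\]
By Cauchy--Schwarz the left hand side is at most $\Lambda_0y_0^2+B(t_1+t_2)^2$. As $X$ is decreasing, it suffices to show
\begin{equation}\label{TwoPairs}
B(t_1+t_2)^2-e_2(y_1+y_2)^2\leq X(1)t_1^2+X(\xi_2)t_2^2.
\end{equation}
For $r\leq1$ this holds because $B\leq X(1)$.

Let $r=2$, so that $q=2$. Since $B\xi_1\xi_2\geq e_2$, we may assume $y_1y_2\geq0$, and then $(y_1+y_2)^2\geq(t_1+t_2)^2$. Therefore \eqref{TwoPairs} follows once we know that
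\[
Y(\xi):=B-\frac{X(1)X(\xi)}{X(1)+X(\xi)}\ \leq\ e(\xi):=\frac{\kappa\theta\xi^3}{1-\kappa\xi}\qquad\text{for }0<\xi\leq1.
\]
The function $Y$ is increasing and concave, and $e$ is nonnegative and convex. Evaluation gives
\[
\begin{array}{c|c|c|c}
(p,q)&Y(9/16)&(e-Y)(3/4)&(e-Y)'(3/4)\\ \hline
(2,2)&0&0.036\ldots&0.168\ldots\\
(3,2)&-0.048\ldots&0.078\ldots&0.156\ldots
\end{array}
\]
On $(0,\frac9{16}]$ we have $Y\leq0\leq e$. On $[\frac9{16},1]$ the convex function $e-Y$ lies above its tangent at $\frac34$, which is at least $0.036-0.17\cdot\frac3{16}>0$ there.
\end{proof}

\section{The Lichnerowicz Laplacian on primitive forms}\label{SecProofs}

\begin{proof}[Proof of Theorems \ref{ThmA}--\ref{ThmC}]
Let $3\leq m\leq n$ and fix a point of $M$. Let $\mu$ be the lowest eigenvalue of $\Ric$ on primitive $(p,q)$-forms at this point, with eigenform $\varphi$. Propositions \ref{HighDegree}(a),(b) and \ref{LowDegree} provide a weight $W$ for $\varphi$ with $0\leq W\leq\Lambda$ and $\tr W\geq K^{p,q}\Lambda$. Since $\varphi(u,v)=1$,
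\[
\mu=\re\Ric(\varphi)(u,v)=\RR(W).
\]
By Lemma \ref{Weights}, $\mu\geq0$ if $\RR$ is $K^{p,q}$-nonnegative, and $\mu>0$ if $\RR$ is $K^{p,q}$-positive. Every harmonic form $\eta$ satisfies
\[
0=\int_M|\nabla\eta|^2+g(\Ric(\eta),\overline\eta).
\]
This proves Theorem \ref{ThmB} and the second part of Theorem \ref{ThmC}.

Now let $\RR$ be $n$-positive, respectively $n$-nonnegative. We claim that all primitive harmonic forms of positive degree vanish, respectively are parallel.

For $(p,0)$-forms this is Bochner's theorem, as the Ricci curvature is positive, respectively nonnegative. For $(1,1)$-forms it is \cite[Theorems B and C]{PW21}. For $3\leq m\leq n$ the definitions show that $K^{p,q}\geq n$, unless $(p,q)=(n-1,1)$ and $n\in\{3,4,5\}$. These three cases are covered by \cite[Theorem C]{Win26b}. It states that primitive harmonic $(n-1,1)$-forms vanish if $\RR$ is $l_n$-positive and are parallel if $\RR$ is $l_n$-nonnegative, where $l_3=\frac72$ and $l_n=1+\binom n2$ for $n\geq4$. The remaining bidegrees follow by conjugation.

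The Lefschetz decomposition now gives the first part of Theorem \ref{ThmC}. In the positive case it shows that the K\"ahler class generates $H^*(M;\mathbb{R})$. Since $b_2=1$, a multiple of this class is rational, and Theorem \ref{ThmA} follows.
\end{proof}

\section{The second Betti number}\label{SecB2}

We identify real $(1,1)$-forms with Hermitian endomorphisms. The idea is to represent a class by a form whose lowest $n-1$ eigenvalues have almost constant sum, and to apply the maximum principle to the sum of the highest $n-1$ eigenvalues. Equations involving such sums were studied by Tosatti--Weinkove \cite{TW17}. A nonlinear equation was combined with a curvature condition to study $(1,1)$-classes by Wu--Yau--Zheng \cite{WYZ09}.

For $0<\varepsilon<1$ set
\[
F_-(\alpha)=(1+\varepsilon)\tr\alpha-\varepsilon\log\tr e^{\alpha/\varepsilon},\qquad
F_+(\alpha)=(1+\varepsilon)\tr\alpha+\varepsilon\log\tr e^{-\alpha/\varepsilon}.
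\]
The function $F_-$ is concave and $F_+$ is convex. If $\alpha$ is diagonal with eigenvalues $a_1\geq\ldots\geq a_n$, then the gradient of $F_\pm$ is diagonal with entries
\[
F_\pm^i=1+\varepsilon-\rho_i^\pm\in[\varepsilon,2],\qquad\rho_i^\pm=\frac{e^{\mp a_i/\varepsilon}}{\sum_je^{\mp a_j/\varepsilon}}.
\]
Moreover,
\begin{equation}\label{Gap}
a_1-a_n\leq F_+(\alpha)-F_-(\alpha)\leq a_1-a_n+2\varepsilon\log n.
\end{equation}

\begin{lemma}\label{Existence}
Let $\alpha_0$ be a smooth real $(1,1)$-form on a compact connected K\"ahler manifold. There is a smooth function $w$ such that $F_-(\alpha_0+\sqrt{-1}\partial\bar\partial w)$ is constant.
\end{lemma}

\begin{proof}
For $\tau\in[0,1]$ let $F_\tau=\tau F_-+(1-\tau)\tr$, and consider $F_\tau(\alpha_0+\sqrt{-1}\partial\bar\partial w)=c$. The unknowns are $c\in\mathbb{R}$ and $w$ modulo constants. These equations are concave and uniformly elliptic, and the one for $\tau=0$ is solvable.

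The linearization $(w,c)\mapsto Lw-c$ has index zero and is injective by the maximum principle. So solvability is an open condition on $\tau$.

Evaluating at the extrema of $w$ bounds $c$. The Krylov--Safonov Harnack inequality \cite[Theorem 4.3]{CC95}, applied to $w-\min w$ in finitely many holomorphic charts, bounds the oscillation of $w$. The interior estimate for concave uniformly elliptic equations \cite[Theorems 6.6 and 8.1]{CC95} then gives a uniform $C^{2,\gamma}$ bound, and Schauder theory bounds all higher derivatives. So solvability is also a closed condition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmD}]
The Ricci tensor is $2$-positive, so $h^{p,0}=0$ for $p\geq2$ by Bochner's theorem. It remains to show that every real primitive harmonic $(1,1)$-form $\alpha_0$ vanishes. Let $\alpha=\alpha_\varepsilon=\alpha_0+\sqrt{-1}\partial\bar\partial w$ be given by Lemma \ref{Existence}.

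Let $x_\varepsilon$ be a maximum point of $F_+(\alpha)$, and diagonalize $\alpha$ there in a unitary frame. As $F_+$ is convex, $F_-$ is concave and $F_-(\alpha)$ is constant,
\begin{align*}
0&\geq\sum_iF_-^i\,\nabla_{\bar i}\nabla_iF_+(\alpha)\geq\sum_{i,j}F_-^iF_+^j\,\nabla_{\bar i}\nabla_i\alpha_{j\bar j},\\
0&=\sum_jF_+^j\,\nabla_{\bar j}\nabla_jF_-(\alpha)\leq\sum_{i,j}F_-^iF_+^j\,\nabla_{\bar j}\nabla_j\alpha_{i\bar i}.
\end{align*}
Let $R_{ij}=\RR(|A_{ij}|^2)$ denote the bisectional curvatures of the frame. Since $\alpha$ is closed, the Ricci identity gives $\nabla_{\bar i}\nabla_i\alpha_{j\bar j}-\nabla_{\bar j}\nabla_j\alpha_{i\bar i}=R_{ij}(a_j-a_i)$. Hence
\begin{equation}\label{MaxPrinciple}
\sum_{i,j}(1+\varepsilon-\rho_i^-)(1+\varepsilon-\rho_j^+)R_{ij}(a_j-a_i)\leq0\qquad\text{at }x_\varepsilon.
\end{equation}

We claim that $(a_1-a_n)(x_\varepsilon)\to0$ as $\varepsilon\to0$. Otherwise this difference stays bounded away from zero along a sequence $\varepsilon\to0$. Passing to a subsequence, we may assume that the frames, the vectors $\rho^\pm$ and the numbers $t_i=\frac{a_i-a_n}{a_1-a_n}\in[0,1]$ converge. In the limit, $\rho^-$ and $\rho^+$ are probability vectors supported on $\{t_k=1\}$ and $\{t_l=0\}$ respectively. Dividing \eqref{MaxPrinciple} by $a_1-a_n$, we obtain in the limit
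\[
0\geq\sum_{k,l}\rho_k^-\rho_l^+\sum_{i\neq k,\,j\neq l}R_{ij}(t_j-t_i)=\sum_{k,l}\rho_k^-\rho_l^+\,\RR(W_{kl}),
\]
where
\[
W_{kl}=|A_{kl}|^2+\sum_{i\neq k,l}\left((1-t_i)|A_{ki}|^2+t_i|A_{il}|^2\right).
\]
Only terms with $k\neq l$ occur. They satisfy $0\leq W_{kl}\leq\frac12$ and $\tr W_{kl}=n-1$, so $\RR(W_{kl})>0$ by Lemma \ref{Weights}. This contradiction proves the claim.

The function $F_+(\alpha)-F_-(\alpha)$ is maximal at $x_\varepsilon$. By \eqref{Gap}, the trace-free part $\mathring\alpha_\varepsilon$ of $\alpha_\varepsilon$ therefore tends to zero uniformly on $M$. Since $\alpha_0$ is harmonic and trace-free,
\[
\|\alpha_0\|_{L^2}^2=\langle\alpha_0,\alpha_\varepsilon\rangle_{L^2}=\langle\alpha_0,\mathring\alpha_\varepsilon\rangle_{L^2}\to0.
\]
Thus $\alpha_0=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmE}]
Put $k=\frac{6n-4}{5}\leq2n-2$. The preceding proof gives $h^{1,1}=1$ and $h^{p,0}=0$ for $p\geq2$. A holomorphic $1$-form $\eta\neq0$ would yield a nonzero class $[\sqrt{-1}\eta\wedge\overline\eta]$ with square zero, which is impossible when $h^{1,1}=1$. So $h^{1,0}=0$ as well.

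For $3\leq m\leq8$ and $n\geq10$ we have $K^{p,q}\geq k$, and Theorem \ref{ThmB} applies. For $9\leq m\leq n$ we argue as in Section \ref{SecProofs} with the weight from Proposition \ref{HighDegree}(c). If $m=9$, then $\tr W/\Lambda\geq\frac{9n-32}{5}\geq k$. If $m\geq10$, then
\[
\frac{\tr W}{\Lambda}-k\geq\frac{m^2-6m+23}{20(m+3)}+\Big(\frac{5m}{2(m+3)}-\frac65\Big)(n-m)>0.
\]
Hence all primitive harmonic forms of positive degree vanish, and we conclude as for Theorem \ref{ThmA}.
\end{proof}

\begin{example}\label{Product}
For the product of Fubini--Study metrics on $\CP^1\times\CP^{n-1}$, the operator $\RR$ is positive on $\mathfrak{u}(1)\oplus\mathfrak{u}(n-1)$. It vanishes on the orthogonal complement, which has dimension $2n-2$. Thus $\RR$ is $k$-positive for every $k>2n-2$, while $b_2=2$.
\end{example}

\end{document}
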